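\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\fat}{fat}
\DeclareMathOperator{\sfat}{sfat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\design}{\textsc{Block-Replay}}

\title{Attainable Oracles: A Characterization of\\ Design-Based Adaptive Neyman Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

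\begin{document}
\maketitle

\begin{abstract}
An adaptive experiment tries to estimate the average treatment effect as precisely as an oracle that chooses assignment probabilities and a regression adjustment knowing all potential outcomes. We determine which oracles can be matched in the design-based setting, where subjects are fixed and arrive in an arbitrary order. Consider any class of covariate-dependent probabilities and bounded adjustments with overlap. Its Neyman Regret can be made to vanish if and only if, at every scale, the probabilities have finite \emph{sequential} fat-shattering dimension and the adjustments have finite \emph{ordinary} fat-shattering dimension. Necessity holds for all designs and all estimators, biased or not. Sufficiency is achieved by an exactly unbiased estimator whose predictors use the covariates of later subjects. The usual adaptive AIPW estimators are strictly weaker, as they require the sequential condition on both classes. For the linear oracle with $d$ covariates and $T$ subjects, we obtain vanishing regret on every covariate sequence whenever $d\log^2T=o(T)$. Finally, for every attainable class, we construct an estimator that is asymptotically normal with exactly the oracle variance, together with valid Wald-type intervals.
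\end{abstract}

\section{Introduction}

When subjects enter an experiment one at a time, early outcomes can guide later assignments. If the goal is precision, Neyman (1934) identified what to aim for: each arm should be sampled in proportion to the variability of its outcomes. When covariates are available, this principle applies to regression residuals, and it applies separately in each region of the covariate space.

Adaptive Neyman Allocation asks for an experiment whose variance approaches that of an oracle, which selects the best non-adaptive design and adjustment from a given class. The gap between the two is the Neyman Regret. We study this problem in the design-based framework, so that nothing is assumed about how the subjects were generated or ordered.

The closest work is Chen, Ge, Qian and Harshaw (2025). Their oracle uses linear predictors and a single assignment probability. Their Sigmoid-FTRL design has regret of order $\sqrt{d/T}$ when the covariates are bounded and satisfy a regularity condition along the sequence. They also note that an oracle free to handle each subject separately has zero variance and cannot be matched. They leave open whether assignment probabilities may depend on covariates, and which oracles between these two extremes are meaningful targets.

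This paper answers both questions. Its contributions are the following.
\begin{itemize}
\item \textbf{Characterization.} An oracle class is attainable if and only if its assignment probabilities are online learnable and its adjustments are batch learnable (Theorem~\ref{thm:main}). Otherwise, every design and estimator has worst-case regret bounded away from zero.
\item \textbf{Design and estimator.} One construction, \design, attains every attainable class with an exactly unbiased estimator (Theorem~\ref{thm:upper}). It matches oracles that no adaptive AIPW estimator of the usual kind can match (Theorem~\ref{thm:variants}), including the linear oracle with unrestricted covariates (Corollary~\ref{cor:linear}).
\item \textbf{Inference.} Every attainable class admits an estimator that is asymptotically normal with the oracle variance, and valid confidence intervals (Theorem~\ref{thm:clt}). The assignment probabilities need not stabilize.
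\end{itemize}

The two conditions differ because of timing. An assignment probability must be fixed when the subject arrives, whereas a regression adjustment can wait. Since covariates are deterministic, the predictor for one subject may use the covariates of all later subjects without creating bias. The difficulty is that a good allocation depends on the residuals, and these are then unavailable when the allocation is chosen.

\subsection{Related Work}

Dai, Gradu and Harshaw (2023) introduced design-based Neyman Regret for the Horvitz--Thompson estimator with a constant oracle probability. Noarov et al.\ (2025) obtained faster rates under stronger assumptions, and guarantees for a fixed finite family of subgroups. Li and Zhao (2026) prove design-based central limit theorems for general adaptive AIPW estimators, assuming that the conditional variance concentrates. In these papers and in Chen et al.\ (2025), any predictor for a subject is formed from the information available on arrival.

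For i.i.d.\ subjects, covariate-dependent allocation is well understood; see Hahn, Hirano and Karlan (2011), Kato et al.\ (2020), Armstrong (2022), and Li and Simchi-Levi (2026). In that setting, Tabord-Meehan (2023) learns stratification trees and Li and Owen (2023) learn monotone propensities. We show that neither class is attainable under arbitrary arrival orders.

Our two dimensions come from learning theory. The ordinary one characterizes batch learning (Alon et al., 1997). The sequential one characterizes online learning (Littlestone, 1988; Ben-David, P\'al and Shalev-Shwartz, 2009; Rakhlin, Sridharan and Tewari, 2015). That advance knowledge of the covariates closes the gap between them is the basic fact of transductive online learning (Ben-David, Kushilevitz and Mansour, 1997; Kakade and Kalai, 2005). Chen, Qian, Rakhlin and Zhivotovskiy (2026) show that online linear regression with unrestricted coefficients fails in dimension two, a phenomenon that reappears in Corollary~\ref{cor:linear}(c). Other borrowed ideas are credited where they are used.

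\section{Design-Based Adaptive Experiments}

\subsection{Potential Outcomes and Designs}

A \emph{population} is a deterministic sequence $(x_t,y_t(1),y_t(0))_{t=1}^T$, with covariates $x_t$ in an arbitrary set $\cX$. Write $\tau_t=y_t(1)-y_t(0)$. The estimand is $\tau=T^{-1}\sum_t\tau_t$.

In round $t$, the experimenter sees $x_t$ and chooses $p_t\in[0,1]$ as a function of $x_1,\dots,x_t$ and $(Z_s,Y_s)_{s<t}$. The experimenter then draws $Z_t\sim\mathrm{Bernoulli}(p_t)$ and observes $Y_t=y_t(Z_t)$. An \emph{estimator} is any function of the observed data, and a \emph{procedure} is a design together with an estimator. Both may depend on $T$ and on an independent random seed. We write $\E_{t-1}$ for expectation given the seed and $Z_1,\dots,Z_{t-1}$.

\subsection{AIPW Estimators}

For $q\in(0,1)$ and $\mu=(\mu(1),\mu(0))$, put
\[
q^{(1)}=q,\qquad q^{(0)}=1-q,\qquad A_q\mu=(1-q)\mu(1)+q\mu(0).
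\]
Given $p_t\in(0,1)$ and predictors $\mu_t$, the AIPW estimator is $\hat\tau=T^{-1}\sum_t\hat\tau_t$, where
\begin{equation}\label{eq:aipw}
\hat\tau_t=\mu_t(1)-\mu_t(0)+(2Z_t-1)\frac{Y_t-\mu_t(Z_t)}{p_t^{(Z_t)}}
=(2Z_t-1)\frac{Y_t-A_{p_t}\mu_t}{p_t^{(Z_t)}}.
\end{equation}
The predictors thus enter through a single \emph{adjustment} $A_{p_t}\mu_t$, as in Wu and Gagnon-Bartsch (2018).

We call the estimator \emph{online} if $\mu_t$ depends only on the seed, $(Z_s,Y_s)_{s<t}$ and $x_1,\dots,x_t$. We call it \emph{deferred} if $\mu_t$ may also depend on $x_{t+1},\dots,x_T$. Define
\begin{equation}\label{eq:v}
v_t(q,m)=\frac{(A_qy_t-m)^2}{q(1-q)}=\sum_{z\in\{0,1\}}\frac{(y_t(z)-m)^2}{q^{(z)}}-\tau_t^2 .
\end{equation}

\begin{proposition}\label{prop:aipw}
Every deferred AIPW estimator satisfies $\E_{t-1}\hat\tau_t=\tau_t$ and $\E_{t-1}(\hat\tau_t-\tau_t)^2=v_t(p_t,A_{p_t}\mu_t)$. Hence it is unbiased, and $T\Var(\hat\tau)=T^{-1}\sum_t\E v_t(p_t,A_{p_t}\mu_t)$.
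\end{proposition}

\begin{proof}
Covariates are deterministic, so $p_t$ and $m_t=A_{p_t}\mu_t$ are fixed given the past. By \eqref{eq:aipw}, $\hat\tau_t$ equals $(y_t(1)-m_t)/p_t$ with probability $p_t$, and $-(y_t(0)-m_t)/(1-p_t)$ otherwise. This gives both conditional moments. Martingale differences are orthogonal, which gives the variance.
\end{proof}

\subsection{Technical Assumptions}

An \emph{oracle} is a pair of functions $(q,m)$ on $\cX$. It treats subject $t$ with probability $q(x_t)$, independently of the others, and uses the adjustment $m(x_t)$. Let $\Pi$ be a nonempty class of oracles. Let $\cQ$ and $\cM$ be the sets of first and second components of its members. The class need not be convex, and it need not equal $\cQ\times\cM$.

\begin{assumption}[Oracle Class]\label{as:class}
There is $\delta\in(0,1/2]$ such that $\delta\le q\le1-\delta$ and $|m|\le1$ for all $(q,m)\in\Pi$.
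\end{assumption}

\begin{assumption}[Bounded Outcomes]\label{as:bounded}
For a fixed $M\ge2$, we have $|y_t(z)|\le M$ for all $t$ and $z$.
\end{assumption}

Taking $M\ge2$ leaves room for outcomes to vary around the adjustments, which the lower bound uses. Section~\ref{sec:relax} shows that the upper bound needs neither overlap nor bounded outcomes. The covariates are unrestricted throughout.

\section{Adaptive Neyman Allocation with General Oracles}

\subsection{Formulation of the Neyman Regret}

\begin{definition}
The normalized oracle variance and the \emph{Neyman Regret} of a procedure are
\[
V^*=\inf_{(q,m)\in\Pi}\frac1T\sum_{t=1}^Tv_t\big(q(x_t),m(x_t)\big),
\qquad
\cR_T=T\E(\hat\tau-\tau)^2-V^*.
\]
The class $\Pi$ is \emph{attainable} if there are procedures, one for each $T$, with $\limsup_{T}\sup\cR_T\le0$. The supremum is over all populations satisfying Assumption~\ref{as:bounded}.
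\end{definition}

Taking $q$ constant and $m$ linear recovers the oracle of Chen et al.\ (2025).

\subsection{Two Dimensions}

A \emph{tree} of depth $n$ assigns a point $x_t\in\cX$ and a level $s_t\in\mathbb R$ to each sign history $(\sigma_1,\dots,\sigma_{t-1})$, for $t\le n$. It is \emph{static} if its labels depend only on $t$. A class $\cF$ of real functions \emph{$\gamma$-shatters} the tree if, for each $\sigma\in\{\pm1\}^n$, some $f\in\cF$ satisfies $\sigma_t(f(x_t)-s_t)\ge\gamma/2$ for all $t$.

Let $\sfat_\gamma(\cF)$ be the supremum of the depths of $\gamma$-shattered trees, and let $\fat_\gamma(\cF)$ be the same supremum over static trees. For binary classes and $\gamma\le1$, these are the Littlestone and VC dimensions. We call $\cF$ \emph{online learnable} if $\sfat_\gamma(\cF)<\infty$ for all $\gamma>0$, and \emph{batch learnable} if $\fat_\gamma(\cF)<\infty$ for all $\gamma>0$. The first property implies the second. Thresholds on an interval have only the second.

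\subsection{The Characterization}

\begin{theorem}[Attainable Oracles]\label{thm:main}
Under Assumptions~\ref{as:class} and~\ref{as:bounded}, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Pi$ is attainable.
\item[(b)] $\Pi$ is attainable with a deferred AIPW estimator, which is exactly unbiased.
\item[(c)] $\cQ$ is online learnable and $\cM$ is batch learnable.
\end{enumerate}
If $\sfat_\gamma(\cQ)$ or $\fat_\gamma(\cM)$ is infinite, then every sequence of procedures has $\liminf_T\sup\cR_T\ge\gamma^2/700$.
\end{theorem}

Restricting the estimator, or informing the design, changes the answer.

\begin{theorem}\label{thm:variants}
Under Assumptions~\ref{as:class} and~\ref{as:bounded}, the following hold.
\begin{enumerate}
\item[(a)] $\Pi$ is attainable with an online AIPW estimator if and only if $\cQ$ and $\cM$ are both online learnable.
\item[(b)] If all covariates are announced before round one, then $\Pi$ is attainable if and only if $\cQ$ and $\cM$ are both batch learnable.
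\end{enumerate}
\end{theorem}

\begin{center}
\begin{tabular}{lcc}
\toprule
Allowed procedures & Probabilities $\cQ$ & Adjustments $\cM$\\
\midrule
Online AIPW estimators & online learnable & online learnable\\
All designs and estimators & online learnable & batch learnable\\
All, with covariates announced & batch learnable & batch learnable\\
\bottomrule
\end{tabular}
\end{center}

The lower bounds are proved in Appendix~\ref{app:lower}. The idea for $\cQ$ is as follows. Suppose that $y_t(1)=m+q\zeta_t$ and $y_t(0)=m-(1-q)\zeta_t$, where $\zeta_t$ is a random sign. An oracle using $(q,m)$ has zero variance. An experimenter who learns $q$ afterwards can also recover every $\tau_t=\zeta_t$ exactly.

Now perturb the treated outcomes of about $\sqrt T$ subjects. The oracle variance remains near zero, and the perturbation cannot be reliably detected. Yet it moves $\tau$ away from the reconstruction by an amount proportional to $q-p_t$. Along a shattered tree, $p_t$ cannot anticipate $q$, and these errors accumulate.

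\subsection{Consequences}

\paragraph{Smooth allocation is attainable.}
A class that is totally bounded in the supremum norm is online learnable, because a shattered tree of depth $n$ yields $2^n$ functions that are pairwise $\gamma$-separated. On $[0,1]^k$, this covers functions with a bounded Lipschitz constant. Let that constant and $1/\delta$ grow slowly with $T$. Then a single sequence of procedures is asymptotically as precise as every Lipschitz oracle with $0<q<1$ and $|m|\le1$, whatever the arrival order. This is a design-based counterpart of the efficient allocation of Hahn, Hirano and Karlan (2011).

\paragraph{Learned strata are not attainable.}
Let $q_\theta(x)=\frac13+\frac13\mathbf 1\{x\le\theta\}$ on $[0,1]$. Bisection shows that $\sfat_{1/3}$ is infinite. No procedure can therefore compete with the best two-stratum allocation when the cut point is free, or with the best monotone propensity.

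\paragraph{The same functions are attainable as adjustments.}
Decision trees with a bounded number of leaves, and bounded monotone functions on an interval, are batch learnable but not online learnable. As adjustments, they can be matched by deferred estimators and not by online ones.

\medskip
The last distinction already arises for linear regression.

\begin{corollary}[Linear Oracle]\label{cor:linear}
Let $\cX=\mathbb R^d$. Let $\Pi$ consist of constant probabilities $q$ and all adjustments $m(x)=\langle x,\beta\rangle$ with $\beta\in\mathbb R^d$.
\begin{enumerate}
\item[(a)] Suppose that $q$ is restricted to $[\delta,1-\delta]$, that $|y_t(z)|\le M$, and that $2\vee d\le T$. Then a deferred AIPW procedure has $\cR_T\le CM^2\delta^{-3}\sqrt{d/T}\,\log T$ on every covariate sequence, with $C$ universal.
\item[(b)] Suppose that $q$ ranges over $(0,1)$ and $d\log^2T=o(T)$. Then deferred AIPW procedures have $\limsup_T\sup\cR_T\le0$, where the supremum is over all populations with $T^{-1}\sum_ty_t(z)^4\le b$ for a fixed $b$.
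\item[(c)] Suppose that $d\ge2$ and $q=1/2$ is allowed. Then every online AIPW procedure has $\sup\cR_T\ge4$ for every $T$, even over populations with $|y_t(z)|\le1$ and $\|x_t\|\le1$.
\end{enumerate}
\end{corollary}

Part (b) keeps only the fourth-moment upper bound of Chen et al.\ (2025). It drops their covariate regularity condition, their radius condition and their lower bound on the residuals. Part (a) does not subsume their rate, which has no logarithm and allows unbounded outcomes.

\section{The Block-Replay Design}

\subsection{Formal Description}

In this section, outcomes and adjustments lie in $[-M,M]$ for some $M\ge1$, and probabilities in $\cQ$ lie in $[\delta,1-\delta]$. Fix $\epsilon\in(0,1]$. The design needs two finite approximations.
\begin{itemize}
\item \emph{Experts for $\cQ$.} These are $N$ rules $q^1,\dots,q^N$, where $q^j_t\in[\delta,1-\delta]$ is a function of $x_1,\dots,x_t$. For each $q\in\cQ$ and each covariate sequence, some $j$ satisfies $\max_t|q^j_t-q(x_t)|\le\epsilon$.
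\item \emph{Covers for $\cM$.} For each $I\subseteq\{1,\dots,T\}$, a fixed rule maps $(x_t)_{t\in I}$ to a set $\mathcal C_I\subset[-M,M]^I$ of size at most $K$. For each $m\in\cM$, some $c\in\mathcal C_I$ satisfies $\max_{t\in I}|c_t-m(x_t)|\le\epsilon$.
\end{itemize}
Under condition (c) of Theorem~\ref{thm:main}, both can be chosen with $\log(NK)=O(\log^2T)$ for each fixed $\epsilon$ (Lemma~\ref{lem:covers}).

Once $\mu_t$ has been computed, write $r_t=Y_t-\mu_t(Z_t)$ and $d_t(q,c)=c-A_q\mu_t$. Define
\[
\hat f_t(q)=\frac{r_t^2}{p_t^{(Z_t)}q^{(Z_t)}},
\qquad
\hat g_t(q,c)=\frac{2\,d_t(q,c)\,r_t}{p_t^{(Z_t)}q^{(Z_t)}}-\frac{d_t(q,c)^2}{q(1-q)}.
\]

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1:} \design.
Set $\eta=\delta^3/(16M^2)$. Split $\{1,\dots,T\}$ into consecutive blocks of length $L\le T$, the last possibly shorter. For each block $I$ in turn:
\begin{enumerate}
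\item Set probability weights $w(j)\propto\exp\big\{-(\eta/L)\sum_{s<\min I}\hat f_s(q^j_s)\big\}$.
\item For each $t\in I$, observe $x_t$, treat with probability $p_t=\sum_jw(j)q^j_t$, and observe $Y_t$.
\item When the block is complete, form the cover $\mathcal C_I$ from its covariates.
\item Replay the block. For $t\in I$ in increasing order, set
\[
W_t(j,c)=\exp\Big\{\eta\sum_{s\in I,\ s<t}\hat g_s(q^j_s,c_s)\Big\},\qquad j\le N,\ c\in\mathcal C_I,
\]
and choose, with a fixed rule for ties,
\[
\mu_t\in\argmin_{\mu\in[-M,M]^2}\ \sum_{j,c}W_t(j,c)\,\frac{(c_t-A_{q^j_t}\mu)^2}{q^j_t(1-q^j_t)}.
\]
\end{enumerate}
Return the AIPW estimator \eqref{eq:aipw}.
\end{minipage}}
\end{center}

The replay uses covariates from later in the block, but it uses assignments and outcomes only from before $t$. The estimator is therefore deferred AIPW, and Proposition~\ref{prop:aipw} applies.

\subsection{Neyman Regret Guarantee}

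\begin{theorem}\label{thm:upper}
On every population with outcomes in $[-M,M]$, \design{} satisfies
\[
\cR_T\le\frac{8M^2\epsilon}{\delta^2}+\frac{16M^2}{\delta^3}\left(\frac{L\log N}{T}+\frac{2\log(NK)}{L}\right).
\]
\end{theorem}

The term increasing in $L$ is the cost of waiting for residuals. The term decreasing in $L$ is the cost of refitting in each block. As in Chen et al.\ (2025), the analysis separates a probability regret from a prediction regret.

\begin{lemma}[Decomposition]\label{lem:decomp}
For all $q\in(0,1)$ and $c\in\mathbb R$,
\[
\E_{t-1}\big[\hat f_t(p_t)-\hat f_t(q)+\hat g_t(q,c)\big]=v_t(p_t,A_{p_t}\mu_t)-v_t(q,c).
\]
\end{lemma}

\subsection{Probability Regret}

The losses $\hat f_t$ are exp-concave, as in online variance reduction (Borsos et al., 2019). This property survives summation over a block, with its constant divided by $L$. The standard analysis of exponential weights (Cesa-Bianchi and Lugosi, 2006) then applies.

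\begin{lemma}\label{lem:prob}
For every assignment path and every $j$, we have $\sum_{t=1}^T\{\hat f_t(p_t)-\hat f_t(q^j_t)\}\le L\log N/\eta$.
\end{lemma}

\subsection{Prediction Regret}

The prediction loss depends on the oracle's probability, which is unknown and varies with the covariates. One sequence of predictors must therefore work for all experts at once. Step 4 achieves this because its optimality condition controls the weighted linear term in $\hat g_t$ for every possible observation. This kind of argument goes back to Blackwell (1956) and to defensive forecasting (Vovk, Takemura and Shafer, 2005). We combine it with the second-order potential of Cesa-Bianchi, Mansour and Stoltz (2007).

\begin{lemma}\label{lem:pred}
For every assignment path, block $I$, expert $j$ and $c\in\mathcal C_I$, we have $\sum_{t\in I}\hat g_t(q^j_t,c_t)\le\log(NK)/\eta$.
\end{lemma}

The proofs of these results appear in Appendix~\ref{app:upper}.

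\subsection{Removing Overlap and Bounded Outcomes}\label{sec:relax}

\begin{proposition}\label{prop:relax}
Suppose that all oracles have $0<q<1$ and $|m|\le1$, that $\cQ$ is online learnable, and that $\cM$ is batch learnable. Fix $s>2$ and $b<\infty$. Then deferred AIPW procedures have $\limsup_T\sup\cR_T\le0$, where the supremum is over all populations with $T^{-1}\sum_t|y_t(z)|^s\le b$ for both $z$.
\end{proposition}

In particular, Theorem~\ref{thm:main} remains true when Assumption~\ref{as:bounded} is replaced by this moment condition with $b\ge2^s$.

\section{Asymptotically Valid Inference}

Martingale central limit theorems usually require the average conditional variance to concentrate. For a general class, competing oracles may be nearly tied, and we do not try to establish concentration. Instead, we use the fact that the regret bound caps the conditional variance at the deterministic level $V^*$. The shortfall can be estimated, because its unobservable part $T^{-1}\sum_t\tau_t^2$ is the same for the design and the oracle.

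Define
\[
\hat S=\frac1T\sum_t\hat\tau_t^2,\qquad
\hat S^*=\inf_{(q,m)\in\Pi}\frac1T\sum_t\frac{(Y_t-m(x_t))^2}{p_t^{(Z_t)}\,q(x_t)^{(Z_t)}}.
\]
With an independent standard normal variable $G$, put
\[
\tilde\tau=\hat\tau+G\sqrt{(\hat S^*-\hat S)_+/T},\qquad
\widehat{\mathrm{VB}}=(\hat S^*-\hat\tau^2)_+ .
\]
Completing a martingale with independent noise is a classical proof device (Bolthausen, 1982). Luedtke and van der Laan (2016) use it for inference with i.i.d.\ data. Here the level to be reached is supplied by the oracle.

\begin{theorem}\label{thm:clt}
Let $\Pi$ be attainable under Assumptions~\ref{as:class} and~\ref{as:bounded}. Run \design{} with $L=\lceil\sqrt T\rceil$, and let $\epsilon\to0$ slowly enough that $\log(NK)=o(\sqrt T)$. Along every triangular array of populations with $\liminf V^*>0$,
\[
\frac{\sqrt T(\tilde\tau-\tau)}{\sqrt{V^*}}\xrightarrow{d}\mathcal N(0,1),
\qquad
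\widehat{\mathrm{VB}}=V^*+\frac1T\sum_t(\tau_t-\tau)^2+o_p(1).
\]
Moreover, with $z_u$ the standard normal quantile, each of the intervals
\[
\tilde\tau\pm z_{1-\alpha/2}\sqrt{\widehat{\mathrm{VB}}/T}
\qquad\text{and}\qquad
\hat\tau\pm z_{1-\alpha/4}\sqrt{\widehat{\mathrm{VB}}/T}
\]
has asymptotic coverage at least $1-\alpha$.
\end{theorem}

The limit of $\widehat{\mathrm{VB}}$ is Neyman's conservative variance for the oracle, which is exact under constant effects. The second interval uses no added noise and is about $14\%$ wider when $\alpha=0.05$.

\section{Conclusion}

An adaptive experiment can match an oracle class exactly when the class's allocation rules are online learnable and its adjustments are batch learnable. Reaching this boundary requires predictors that use later covariates, which costs neither unbiasedness nor valid inference.

Two questions remain open. First, we do not claim that the rate in Theorem~\ref{thm:upper} is sharp, and the optimal rate is unknown when $\cM$ is batch learnable but not online learnable. Second, \design{} enumerates covers and is not computationally efficient in general. An efficient version for linear or tree-based adjustments would be useful in practice.

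\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Alon, N., Ben-David, S., Cesa-Bianchi, N. and Haussler, D. (1997). Scale-sensitive dimensions, uniform convergence, and learnability. \emph{J. ACM} 44.

Armstrong, T. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.

Ben-David, S., Kushilevitz, E. and Mansour, Y. (1997). Online learning versus offline learning. \emph{Machine Learning} 29.

Ben-David, S., P\'al, D. and Shalev-Shwartz, S. (2009). Agnostic online learning. \emph{COLT}.

Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6.

Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10.

Borsos, Z., Curi, S., Levy, K. and Krause, A. (2019). Online variance reduction with mixtures. \emph{ICML}.

Cesa-Bianchi, N. and Lugosi, G. (2006). \emph{Prediction, Learning, and Games}. Cambridge University Press.

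Cesa-Bianchi, N., Mansour, Y. and Stoltz, G. (2007). Improved second-order bounds for prediction with expert advice. \emph{Machine Learning} 66.

Chen, F., Ge, S., Qian, J. and Harshaw, C. (2025). Sigmoid-FTRL: Design-based adaptive Neyman allocation for AIPW estimators. arXiv:2511.19905.

Chen, F., Qian, J., Rakhlin, A. and Zhivotovskiy, N. (2026). Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628.

Dai, J., Gradu, P. and Harshaw, C. (2023). Clip-OGD: An experimental design for adaptive Neyman allocation in sequential experiments. \emph{NeurIPS}.

Hahn, J., Hirano, K. and Karlan, D. (2011). Adaptive experimental design using the propensity score. \emph{J. Bus. Econ. Statist.} 29.

He, H. and Owen, A. (2014). Optimal mixture weights in multiple importance sampling. arXiv:1411.3954.

Kakade, S. and Kalai, A. (2005). From batch to transductive online learning. \emph{NeurIPS}.

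Kato, M., Ishihara, T., Honda, J. and Narita, Y. (2020). Efficient adaptive experimental design for average treatment effect estimation. arXiv:2002.05308.

Li, H. and Owen, A. (2023). Double machine learning and design in batch adaptive experiments. arXiv:2309.15297.

Li, J. and Simchi-Levi, D. (2026). Semiparametric efficiency in sequential experiments: Characterization and design via average propensity. arXiv:2606.31190.

Li, X. and Zhao, A. (2026). Design-based theory for causal inference from adaptive experiments. arXiv:2602.21998.

Littlestone, N. (1988). Learning quickly when irrelevant attributes abound. \emph{Machine Learning} 2.

Luedtke, A. and van der Laan, M. (2016). Evaluating the impact of treating the optimal subgroup. arXiv:1603.06372.

Neyman, J. (1934). On the two different aspects of the representative method. \emph{J. R. Stat. Soc.} 97.

Noarov, G., Fogliato, R., Bertran, M. and Roth, A. (2025). Stronger Neyman regret guarantees for adaptive experimental design. arXiv:2502.17427.

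Rakhlin, A., Sridharan, K. and Tewari, A. (2015). Online learning via sequential complexities. \emph{JMLR} 16.

Tabord-Meehan, M. (2023). Stratification trees for adaptive randomisation in randomised controlled trials. \emph{Rev. Econ. Stud.} 90.

Vovk, V., Takemura, A. and Shafer, G. (2005). Defensive forecasting. \emph{AISTATS}.

Wu, E. and Gagnon-Bartsch, J. (2018). The LOOP estimator: Adjusting for covariates in randomized experiments. \emph{Evaluation Review} 42.
\par}

\appendix

\section{Preliminary Results}

Fix $\gamma>0$. Put $\rk(\cF)=1+\sfat_\gamma(\cF)$, with $\rk(\emptyset)=0$. A pair $(x,s)$ defines two \emph{sides} $\cF^\pm=\{f\in\cF:\pm(f(x)-s)\ge\gamma/2\}$. By the definition of shattering, for $k\ge1$,
\begin{equation}\label{eq:rank}
\rk(\cF)\ge k+1\iff \rk(\cF^+)\ge k\text{ and }\rk(\cF^-)\ge k\text{ for some }(x,s).
\end{equation}

\begin{lemma}\label{lem:subadd}
$\rk(\cF\cup\cF')\le\rk(\cF)+\rk(\cF')$.
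\end{lemma}

\begin{proof}
We may assume that the ranks $r$ and $r'$ of the two classes are finite and positive, and we induct on $r+r'$. If the union had rank above $r+r'$, both sides of the union would have rank at least $r+r'$ for some $(x,s)$. By \eqref{eq:rank}, one side of $\cF$ has rank at most $r-1$. By induction, that side of the union has rank at most $r+r'-1$, a contradiction.
\end{proof}

The next lemma is known. Part (a) is the expert construction of Ben-David, P\'al and Shalev-Shwartz (2009) and Rakhlin, Sridharan and Tewari (2015), and we include its proof. Part (b) follows from Lemma~3.5 of Alon et al.\ (1997) by rescaling.

\begin{lemma}\label{lem:covers}
Let $\cF$ take values in $[-1,1]$, and let $\epsilon\in(0,1]$.
\begin{enumerate}
\item[(a)] If $D=\sfat_{\epsilon/2}(\cF)$ is finite, then $\cF$ has a family of at most $(1+5T/\epsilon)^D$ experts of accuracy $\epsilon$ for horizon $T$.
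\item[(b)] On any $T$ points, $\cF$ has a supremum-norm $\epsilon$-cover of log-cardinality at most $C\{1+\fat_{c_0\epsilon}(\cF)\}\log^2(2T/\epsilon)$, where $C$ and $c_0>0$ are universal.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (a)]
Take $\gamma=\epsilon/2$, and cover $[-1,1]$ by $J\le5/\epsilon$ consecutive half-open cells of length $\gamma$. An expert maintains a set $\mathcal V$, initially $\cF$. At $x_t$, call a cell \emph{full} if the members of $\mathcal V$ with value in that cell have the same rank as $\mathcal V$. When $\mathcal V$ is nonempty, \eqref{eq:rank} shows that any two full cells are adjacent.

By default, the expert outputs the midpoint of the lowest full cell, or zero if there is none. Each expert is indexed by a list of at most $D$ corrections, each consisting of a time and a cell. At a listed time, it outputs the midpoint of the listed cell and restricts $\mathcal V$ to that cell.

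Given $f$ and a covariate sequence, make a correction exactly when the cell of $f(x_t)$ is not full. Then $f$ stays in $\mathcal V$, and each correction lowers the rank, so at most $D$ corrections occur. Every output is within $\epsilon$ of $f(x_t)$. The number of lists is at most $\sum_{i\le D}\binom TiJ^i\le(1+TJ)^D$.
\end{proof}

Projecting experts or cover elements onto an interval that contains the range of $\cF$ preserves their accuracy.

\section{Neyman Regret Lower Bound}\label{app:lower}

\subsection{Pinned Trees}

Shattering controls only the side of a level on which a function falls. Outcomes built from exact oracle values could therefore reveal future signs. We first pass to trees on which these values are nearly fixed.

A \emph{$\kappa$-pinned tree} assigns to each sign history a point $x_t$ and two pairs $(a_t^\pm,c_t^\pm)\in[\delta,1-\delta]\times[-1,1]$. We require that, for every path $\sigma$, some $(q,m)\in\Pi$ satisfies
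\[
|q(x_t)-a_t^{\sigma_t}|\le\kappa\quad\text{and}\quad|m(x_t)-c_t^{\sigma_t}|\le\kappa\qquad\text{for all }t.
\]
We say that this oracle \emph{follows} $\sigma$. The tree has \emph{gap $\gamma$ in $\cQ$} if $a_t^+-a_t^-\ge\gamma$ at every node. It has \emph{gap $\gamma$ in $\cM$} if $c_t^+-c_t^-\ge\gamma$ at every node.

\begin{lemma}\label{lem:pin}
Let $\cF$ be $\cQ$ or $\cM$. If $\sfat_\gamma(\cF)=\infty$, then for all $\kappa>0$ and $T$ there is a $\kappa$-pinned tree of depth $T$ with gap $\gamma$ in $\cF$. If $\fat_\gamma(\cF)=\infty$, the tree can be taken static.
\end{lemma}

\begin{proof}
Partition $[0,1]\times[-1,1]$ into $J$ rectangles with sides at most $\kappa$.

\emph{Sequential case.} Define the rank and sides of a subclass of $\Pi$ through its $\cF$-components. Let $k_0=1$ and $k_n=Jk_{n-1}+1$. We claim that a subclass of rank at least $k_n$ has a pinned tree of depth $n$ with gap $\gamma$. This is trivial for $n=0$.

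For $n\ge1$, choose $(x,s)$ so that both sides have rank at least $Jk_{n-1}$. Split each side according to the rectangle containing $(q(x),m(x))$. By Lemma~\ref{lem:subadd}, each side has a part of rank at least $k_{n-1}$. Label the root by $x$ and by the values at $x$ of one member of each of these two parts. Apply the induction hypothesis to the two parts.

\emph{Static case.} We adapt the counting argument of Alon et al.\ (1997). Take $n$ shattered points and a family $\mathcal G_0$ of $2^n$ oracles, one for each sign pattern. The \emph{type} of a member at a point consists of its sign there and the rectangle containing its values. A \emph{box} is a set $S$ of points together with one plus type and one minus type at each point of $S$. A subfamily $\mathcal G$ \emph{fills} the box if it realizes all $2^{|S|}$ choices of types. Let $b(\mathcal G)$ count the boxes it fills, including the empty box.

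Suppose $|\mathcal G|\ge2$. At some point $i$, each sign is taken by at least $|\mathcal G|/(2n)$ members. Otherwise, more than half of the members would share the majority pattern, although their patterns are distinct. Hence there are subfamilies $\mathcal G^\pm$, each of size at least $|\mathcal G|/(2nJ)$, with constant types of opposite signs at $i$.

No box filled by $\mathcal G^+$ or $\mathcal G^-$ contains $i$. Each box filled by both extends to a box that contains $i$ and is filled by $\mathcal G$. Therefore $b(\mathcal G)\ge b(\mathcal G^+)+b(\mathcal G^-)$, and induction gives
\[
b(\mathcal G_0)\ge2^{\lfloor n/\log_2(2nJ)\rfloor}.
\]
At most $(1+nJ^2)^T$ boxes have fewer than $T$ points. So, for large $n$, $\mathcal G_0$ fills a box with at least $T$ points. Keep $T$ of them, and label each type by the values of one member having that type.
\end{proof}

\subsection{A Testing Lemma}

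Let $P_0$ and $P_1$ be the joint laws obtained by running a procedure under two priors on populations. Let $H$ be a transcript that determines the seed and all observed data. Let $\Gamma$ be a function of $H$, and put $\Delta=T\tau-\Gamma$.

\begin{lemma}\label{lem:test}
Suppose that the following hold.
\begin{enumerate}
\item[(i)] $\Delta=0$ under $P_0$.
\item[(ii)] Under $P_1$, $\Delta=\sum_tD_t$ for an adapted sequence whose conditional means are at least $\gamma/(2\sqrt T)$, and $\E D_t^2\le4/\sqrt T$.
\item[(iii)] The likelihood ratio of $H$ under $P_1$ relative to $P_0$ has second moment at most $e$ under $P_0$.
\end{enumerate}
Then, under one of the two laws, $T\E(\hat\tau-\tau)^2\ge\min\{\gamma^2/(256e),\ \gamma^2/128-T^{-1/2}\}$.
\end{lemma}

\begin{proof}
Let $\mathcal A=\{T\hat\tau-\Gamma\ge\gamma\sqrt T/8\}$, an event determined by $H$. If $P_0(\mathcal A)\ge1/(4e)$, then (i) gives the first bound. Otherwise, (iii) and Cauchy--Schwarz give $P_1(\mathcal A)\le1/2$.

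By (ii), $\Delta$ has compensator at least $\gamma\sqrt T/2$, and its martingale part has variance at most $4\sqrt T$. Chebyshev's inequality gives $P_1(\Delta<\gamma\sqrt T/4)\le64/(\gamma^2\sqrt T)$. Hence $T(\tau-\hat\tau)\ge\gamma\sqrt T/8$ with $P_1$-probability at least $1/2-64/(\gamma^2\sqrt T)$. This gives the second bound.
\end{proof}

\subsection{Necessity in Theorem~\ref{thm:main}}

Take $\kappa=1/T$. Let $\sigma_t$ and $\zeta_t$ be uniform signs, and let $B_t\sim\mathrm{Bernoulli}(\theta)$, all independent. We use $\theta=0$ for $P_0$ and $\theta=T^{-1/2}$ for $P_1$. These variables are drawn before the experiment.

\paragraph{Case 1: $\sfat_\gamma(\cQ)=\infty$.}
Take a pinned tree of depth $T$ with gap $\gamma$ in $\cQ$. Read the covariates along the path $\sigma$, and write $a_t=a_t^{\sigma_t}$ and $c_t=c_t^{\sigma_t}$. Let $\zeta_t'=\sigma_t$ if $B_t=1$, and $\zeta_t'=\zeta_t$ otherwise. Set
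\[
y_t(1)=c_t+a_t\zeta_t',\qquad y_t(0)=c_t-(1-a_t)\zeta_t .
\]
These outcomes lie in $[-2,2]$. Let $O_t=Z_t\zeta_t'+(1-Z_t)\zeta_t$. Let $H$ consist of the seed and $(\sigma_t,Z_t,O_t)_{t\le T}$, and take $\Gamma=\sum_tO_t$. Then $\Delta=\sum_tD_t$, where
\[
D_t=\tau_t-O_t=(a_t-Z_t)(\zeta_t'-\zeta_t),\qquad|D_t|\le2B_t.
\]
This gives (i) and the second-moment bound in (ii).

Condition on the seed and on all variables from rounds before $t$. Then $x_t$, $a_t^\pm$ and $p_t$ are fixed, and $Z_t$ is independent of $(\sigma_t,\zeta_t,B_t)$. Since $\E[\zeta_t'-\zeta_t\mid\sigma_t]=\theta\sigma_t$, the conditional mean of $D_t$ is
\[
\frac\theta2\big\{(a_t^+-p_t)-(a_t^--p_t)\big\}\ge\frac{\theta\gamma}2 .
\]
This proves (ii). The likelihood ratio of $H$ is $\prod_t(1+\theta Z_t\sigma_tO_t)$ with $\theta=T^{-1/2}$. Its second moment under $P_0$ is at most $(1+\theta^2)^T\le e$, which proves (iii).

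Now let $(q,m)$ follow $\sigma$. If $B_t=0$, then $A_{q(x_t)}y_t=c_t+(a_t-q(x_t))\zeta_t$, which is within $2\kappa$ of $m(x_t)$. If $B_t=1$, the two are within $3$ of each other. Since $q(1-q)\ge\delta/2$, both priors satisfy
\begin{equation}\label{eq:small}
\E V^*\le(8\kappa^2+18T^{-1/2})/\delta\longrightarrow0.
\end{equation}

\paragraph{Case 2: $\fat_\gamma(\cM)=\infty$.}
Take a static pinned tree with gap $\gamma$ in $\cM$, so that the covariates are fixed. Let $\zeta_t'=1$ if $B_t=1$, and $\zeta_t'=\zeta_t$ otherwise. Set
\[
y_t(1)=c_t^{\zeta_t'},\qquad y_t(0)=c_t^{\zeta_t}.
\]
Define $O_t$ as before, let $H$ consist of the seed and $(Z_t,O_t)_{t\le T}$, and take $\Gamma=0$. The variables $D_t=\tau_t$ are independent, with $|D_t|\le2B_t$ and mean $\theta(c_t^+-c_t^-)/2\ge\theta\gamma/2$. The likelihood ratio is $\prod_t(1+\theta Z_tO_t)$. Thus (i)--(iii) hold. The oracle that follows $\zeta$ gives \eqref{eq:small}.

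\medskip
In both cases, the supremum of $\cR_T$ is at least its average under either prior. Lemma~\ref{lem:test}, \eqref{eq:small} and $256e<700$ give $\liminf_T\sup\cR_T\ge\gamma^2/700$. \qed

\subsection{Necessity in Theorem~\ref{thm:variants}, and Corollary~\ref{cor:linear}(c)}

For Theorem~\ref{thm:variants}(b), use static trees in both cases above. The covariates are then the same for all populations in the priors, so announcing them changes nothing.

For Theorem~\ref{thm:variants}(a), the condition on $\cQ$ follows from Theorem~\ref{thm:main}. If $\sfat_\gamma(\cM)=\infty$, take a pinned tree with gap $\gamma$ in $\cM$. Read the covariates along a uniform path $\sigma$, and set $y_t(1)=y_t(0)=c_t^{\sigma_t}$. For an online estimator, $p_t$ and $\mu_t$ are independent of $\sigma_t$ given the past. The expectation of $v_t(p_t,A_{p_t}\mu_t)$ is therefore at least $4(\gamma/2)^2=\gamma^2$. On the other hand, $V^*\le2\kappa^2/\delta$. Letting $\kappa\to0$ gives $\sup\cR_T\ge\gamma^2$.

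For Corollary~\ref{cor:linear}(c), it suffices to take $d=2$. Fix $k\ge2$, and let $y_t(1)=y_t(0)=\sigma_t$ be uniform signs. Put
\[
u_t=\sum_{s<t}\sigma_sk^{-s},\qquad x_t=\tfrac12k^{t-T}(1,-u_t),\qquad\beta=2k^T(u_{T+1},1).
\]
Then $\|x_t\|\le1$, and $\langle x_t,\beta\rangle=k^t(u_{T+1}-u_t)$ is within $1/(k-1)$ of $\sigma_t$. Hence $V^*\le4/(k-1)^2$. Since $x_t$ depends only on earlier signs, the previous argument shows that an online estimator has average normalized variance at least $4$. Let $k\to\infty$. \qed

\section{Neyman Regret Upper Bound}\label{app:upper}

\subsection{Regret Decomposition}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Let $e_z=y_t(z)-\mu_t(z)$ and $d=d_t(q,c)$. Then $\E_{t-1}\hat f_t(q)=\sum_ze_z^2/q^{(z)}$. Expanding the square gives
\[
v_t(q,A_q\mu_t)=\frac{(A_qe)^2}{q(1-q)}=\sum_z\frac{e_z^2}{q^{(z)}}-(e_1-e_0)^2 .
\]
Hence $\E_{t-1}[\hat f_t(p_t)-\hat f_t(q)]=v_t(p_t,A_{p_t}\mu_t)-v_t(q,A_q\mu_t)$.

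Next, $\sum_ze_z/q^{(z)}=A_qe/\{q(1-q)\}$. Therefore
\[
\E_{t-1}\hat g_t(q,c)=\frac{2dA_qe-d^2}{q(1-q)}=\frac{(A_qe)^2-(A_qe-d)^2}{q(1-q)}=v_t(q,A_q\mu_t)-v_t(q,c).
\]
Adding the two identities completes the proof.
\end{proof}

\subsection{Probability Regret}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
The function $u\mapsto e^{-h/u}$ is concave on $u\ge h/2$. Here $h=\eta r_t^2/p_t^{(Z_t)}\le\delta^2/4$. Thus $\phi_t(q)=\exp\{-\eta\hat f_t(q)\}$ is concave on $[\delta,1-\delta]$.

Over a block $I$, the sum of the unnormalized weights in Step 1 is multiplied by
\[
\sum_jw(j)\prod_{t\in I}\phi_t(q_t^j)^{1/L}
\le\prod_{t\in I}\Big(\sum_jw(j)\phi_t(q_t^j)\Big)^{1/L}
\le\prod_{t\in I}\phi_t(p_t)^{1/L}.
\]
The first inequality is H\"older's, using $|I|\le L$, and the second is Jensen's. The sum starts at $N$ and ends at no less than $\prod_{t\le T}\phi_t(q_t^j)^{1/L}$. Taking logarithms gives the result.
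\end{proof}

\subsection{Prediction Regret}

\begin{proof}[Proof of Lemma~\ref{lem:pred}]
Fix $t\in I$. For a pair $(j,c)$, abbreviate
\[
q=q_t^j,\qquad d=d_t(q,c_t),\qquad \xi=\frac{2dr_t}{p_t^{(Z_t)}q^{(Z_t)}}.
\]
The partial derivative of the objective in Step 4 with respect to $\mu(z)$, evaluated at $\mu_t$, is $-2\sum_{j,c}W_t(j,c)\,d/q^{(z)}$. Moving the coordinate $\mu_t(Z_t)$ toward $Y_t$ stays within $[-M,M]^2$. Optimality therefore gives
\begin{equation}\label{eq:vi}
\sum_{j,c}W_t(j,c)\,\xi\le0.
\end{equation}

Since $|d|,|r_t|\le2M$, we have $|\eta\xi|\le\delta/2\le1/4$. Since $(q^{(Z_t)})^2\ge\delta q(1-q)$, we also have
\[
\eta\xi^2\le\eta\,\frac{16M^2}{\delta^3}\,\frac{d^2}{q(1-q)}=\frac{d^2}{q(1-q)}.
\]
The inequality $u-u^2\le\log(1+u)$ holds for $u\ge-1/2$. It follows that
\[
\exp\{\eta\hat g_t(q,c_t)\}\le\exp\{\eta\xi-\eta^2\xi^2\}\le1+\eta\xi .
\]
By \eqref{eq:vi}, the total weight $\sum_{j,c}W_t(j,c)$ never increases within the block. It starts at no more than $NK$, so each final weight is at most $NK$.
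\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper} and of Sufficiency}

Fix a population and an oracle $(q,m)$. Choose an expert $j$ that approximates $q$. In each block, choose a cover element that approximates $m$, and concatenate these elements into $(c_t)_{t\le T}$. These choices are deterministic.

There are at most $2T/L$ blocks. By Lemmas~\ref{lem:prob} and~\ref{lem:pred}, on every assignment path,
\begin{equation}\label{eq:path}
\frac1T\sum_t\big\{\hat f_t(p_t)-\hat f_t(q_t^j)+\hat g_t(q_t^j,c_t)\big\}
\le\frac1\eta\left(\frac{L\log N}{T}+\frac{2\log(NK)}{L}\right).
\end{equation}
By Lemma~\ref{lem:decomp} and Proposition~\ref{prop:aipw}, the left side has expectation $T\Var(\hat\tau)-T^{-1}\sum_tv_t(q_t^j,c_t)$.

On $[\delta,1-\delta]\times[-M,M]$, formula \eqref{eq:v} gives $|\partial_qv_t|\le4M^2/\delta^2$ and $|\partial_mv_t|\le8M/\delta\le4M^2/\delta^2$. Replacing $(q_t^j,c_t)$ by $(q(x_t),m(x_t))$ therefore costs at most $8M^2\epsilon/\delta^2$. Taking the infimum over $\Pi$ proves Theorem~\ref{thm:upper}. \qed

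\paragraph{Theorem~\ref{thm:main}.}
Under (c), Lemma~\ref{lem:covers} gives $\log(NK)=O(\log^2T)$ for each fixed $\epsilon$. We can thus let $\epsilon\to0$ slowly while keeping $\log(NK)=o(\sqrt T)$. With $L=\lceil\sqrt T\rceil$, Theorem~\ref{thm:upper} gives (b). Clearly (b) implies (a), and Appendix~\ref{app:lower} shows that (a) implies (c). \qed

\paragraph{Theorem~\ref{thm:variants}.}
In both parts, there is a family of $K$ sequences $c$ that approximates $\cM$ and whose $t$th entries are known in round $t$. In part (a), these are the experts of Lemma~\ref{lem:covers}(a). In part (b), they form a cover on the announced covariates, and a cover of $\cQ$ supplies the experts $q^j$.

Run Step 1 with $L=1$. Run Step 4 in each round with this family, and never restart $W_t$. The proofs of Lemmas~\ref{lem:prob} and~\ref{lem:pred} are unchanged, and they give
\[
\cR_T\le\frac{8M^2\epsilon}{\delta^2}+\frac{\log(N^2K)}{\eta T}.
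\]
The right side tends to zero when $\epsilon\to0$ slowly. In part (a), the estimator is online. \qed

\paragraph{Corollary~\ref{cor:linear}(a).}
Rescale so that $M=1$. Since $A_qy_t\in[-1,1]$, clipping the linear adjustments to $[-1,1]$ cannot increase $v_t$. It suffices to compete with the clipped class.

Take $\epsilon=1/T$, and use a grid of $N\le T+1$ constants as experts. Round the clipped values to a grid of $J\le2T+1$ levels $s$. On at most $T$ covariates, the rounded vector is determined by the indicators $\mathbf 1\{\langle x_t,\beta\rangle\ge s\}$. As functions of $(x_t,s)$, these indicators form a class of VC dimension $d$. Sauer's lemma gives $K\le(1+TJ)^d$. Apply Theorem~\ref{thm:upper} with $L=\lceil\sqrt{dT}\rceil$. \qed

\subsection{Proof of Proposition~\ref{prop:relax} and Corollary~\ref{cor:linear}(b)}

For the corollary, take $s=4$. Fix $\delta\in(0,1/2)$, and let
\[
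\Pi_\delta=\big\{\big((1-2\delta)q+\delta,\ (1-2\delta)m\big):(q,m)\in\Pi\big\}.
\]
Write $V_\delta$ for its oracle variance. By \eqref{eq:v}, $v_t$ is jointly convex; He and Owen (2014) make the analogous observation for importance sampling. The class $\Pi_\delta$ mixes each oracle with $(1/2,0)$, and $v_t(1/2,0)=(y_t(1)+y_t(0))^2$. Hence
\[
V_\delta\le V^*+8\delta b^{2/s}.
\]
We also have $V_\delta\le(4b^{2/s}+4)/\delta$, because $\Pi_\delta$ contains an oracle with $|m|\le1$.

Run \design{} for $\Pi_\delta$ on outcomes clipped to $[-M,M]$. In the linear case, use the version from Corollary~\ref{cor:linear}(a). For fixed $\delta$ and $M$, its regret on the clipped population is at most some $R_T\ge0$ with $R_T\to0$. Form the estimator from the resulting $p_t$ and $\mu_t$, but with the unclipped outcomes. It is a deferred AIPW estimator.

Let $w_t(z)$ be the part of $y_t(z)$ removed by clipping. For any probabilities $q_t\in[\delta,1-\delta]$,
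\[
\frac1T\sum_t\frac{(A_{q_t}w_t)^2}{q_t(1-q_t)}\le\frac1{\delta T}\sum_{t,z}w_t(z)^2\le\frac{2b}{\delta M^{s-2}}=:\rho^2 .
\]
By Minkowski's inequality, clipping changes the square root of the normalized variance by at most $\rho$. This holds both for our estimator and for each oracle in $\Pi_\delta$. Hence
\[
\sqrt{T\Var(\hat\tau)}\le\sqrt{V_\delta}+2\rho+\sqrt{R_T}.
\]
By choosing $\delta$ small and then $M$ large, we make $\limsup_T\sup\cR_T$ smaller than any given positive number. A diagonal choice of $\delta$ and $M$ completes the proof. \qed

\section{Inference Analysis}

We prove Theorem~\ref{thm:clt}. All constants may depend on $M$ and $\delta$. Write
\[
\bar v_t=v_t(p_t,A_{p_t}\mu_t),\qquad Q=\frac1T\sum_t\bar v_t,\qquad U=\frac1T\sum_t\tau_t^2 .
\]

\paragraph{Step 1: Three approximations.}
The variables $\hat\tau_t^2-\bar v_t-\tau_t^2$ are bounded martingale differences. Thus $\hat S=Q+U+o_p(1)$.

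By \eqref{eq:v}, the $t$th summand in $\hat S^*$ has conditional mean $v_t(q(x_t),m(x_t))+\tau_t^2$. Both the summand and its mean are bounded and Lipschitz in the values $q(x_t)$ and $m(x_t)$. On the whole population, each oracle is within $\epsilon$ of one of at most $NK$ deterministic sequences. Azuma's inequality and a union bound show that the average deviation from the conditional means is $O(\epsilon)+O_p(\sqrt{\log(2NK)/T})$, uniformly over $\Pi$. Thus $\hat S^*=V^*+U+o_p(1)$.

Finally, apply \eqref{eq:path} to an oracle whose variance is within $1/T$ of $V^*$. The right side is $o(1)$. The summands on the left are bounded, and their conditional means are given by Lemma~\ref{lem:decomp}. Thus $Q\le V^*+o_p(1)$. Together, the three approximations give
\begin{equation}\label{eq:pad}
Q+(\hat S^*-\hat S)_+=V^*+o_p(1).
\end{equation}

\paragraph{Step 2: Normality.}
Fix $\lambda\in\mathbb R$, and define
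\[
\Phi_t=\exp\Big\{\frac{i\lambda}{\sqrt T}\sum_{s\le t}(\hat\tau_s-\tau_s)+\frac{\lambda^2}{2T}\sum_{s\le t}\bar v_s\Big\}.
\]
These variables are uniformly bounded. A Taylor expansion and Proposition~\ref{prop:aipw} give $|\E_{t-1}\Phi_t-\Phi_{t-1}|\le C_\lambda T^{-3/2}$. Hence $\E\Phi_T\to1$. Integrating out $G$ and using \eqref{eq:pad} with bounded convergence,
\[
\E e^{i\lambda\sqrt T(\tilde\tau-\tau)}
=\E\Big[\Phi_T\exp\Big\{-\frac{\lambda^2}2\big(Q+(\hat S^*-\hat S)_+\big)\Big\}\Big]
=e^{-\lambda^2V^*/2}+o(1).
\]
The sequence $V^*$ is bounded above and, eventually, bounded away from zero. Every subsequence therefore has a further subsequence along which $V^*$ has a positive limit. Along it, L\'evy's continuity theorem gives the standard normal limit. The limit thus holds along the whole sequence.

\paragraph{Step 3: Intervals.}
Since $\hat\tau=\tau+o_p(1)$, Step 1 gives $\widehat{\mathrm{VB}}=V^*+U-\tau^2+o_p(1)$. This is the stated limit, and it is at least $V^*-o_p(1)$. The first interval therefore has asymptotic coverage at least $1-\alpha$.

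Given the data, $\tilde\tau-\hat\tau$ is symmetric about zero. So, for any threshold $u$ determined by the data,
\[
\Pr(|\hat\tau-\tau|>u)\le2\Pr(|\tilde\tau-\tau|>u).
\]
Applying the first interval at level $\alpha/2$ proves the claim for the second. \qed

\end{document}
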